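\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dx}{\rd\bx}
\newcommand{\dy}{\rd\by}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Equilibration by a virial identity]
{Newtonian repulsion in a radial well: equilibration by a virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shu and Tadmor on the rate of
convergence to equilibrium for the aggregation equation with Newtonian
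repulsion and radial confinement. In place of the radius of the support we
follow a weighted integral, whose time derivative is given by a virial
identity. The tools are Newton's theorem and the Cauchy--Schwarz inequality,
and one argument covers all dimensions $d\ge2$. It ends with a linear
differential inequality, so the algebraic rates in energy and in $L^1$ improve
to exponential ones. No lower bound on the initial density is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a density $\rho(t,\bx)\ge0$ on $\mathbb{R}^d$, $d\ge2$, of mass
$m_0>0$, which evolves by
\begin{equation}\label{eq}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\qquad
\bu=-\nabla N*\rho-\nabla V,\qquad \rho(0,\cdot)=\rho_0 .
\end{equation}
Radial functions are identified with their profiles in $r=|\bx|$, and a prime
denotes $\mathrm{d}/\mathrm{d}r$. We write $\BB_r$ for the closed ball of radius
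$r$ about the origin and $\omega$ for the area of the unit sphere. The repulsion
is Newtonian, $N'(r)=-1/(\omega r^{d-1})$, so that $-\Delta N=\delta$. The
confining potential $V\in C^3(\mathbb{R}^d)$ is radial, with
\begin{equation}\label{aA}
0<a\le\mu\le A<\infty,\qquad \mu:=\Delta V .
\end{equation}
No symmetry is required of $\rho$. The energy
\[
E[\rho]:=\frac12\langle\rho,\rho\rangle+\int V\rho\dx,\qquad
\langle f,g\rangle:=\iint N(\bx-\by)f(\bx)g(\by)\dx\dy,
\]
decreases along \eqref{eq}: with $E(t):=E[\rho(t,\cdot)]$,
\begin{equation}\label{dE}
\ddt E(t)=-\cD(t),\qquad \cD:=\int|\bu|^2\rho\dx .
\end{equation}

The expected limit is found by filling a ball with the density $\mu$. By the
divergence theorem,
\begin{equation}\label{M}
M(r):=\int_{\BB_r}\mu\dx=\omega r^{d-1}V'(r),
\qquad\text{that is,}\quad V'=-MN' .
\end{equation}
Define $R_\infty$ by $M(R_\infty)=m_0$, and set
\[
\rho_\infty:=\mu\chi_{\BB_{R_\infty}},\qquad E_\infty:=E[\rho_\infty],\qquad
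\Phi_\infty:=N*\rho_\infty+V .
\]
The potential $\Phi_\infty$ is radial and $\Delta\Phi_\infty=\mu-\rho_\infty$, so
\begin{equation}\label{Phi}
\Phi_\infty'(r)=\frac{(M(r)-m_0)_+}{\omega r^{d-1}} .
\end{equation}
The velocity of $\rho_\infty$ therefore vanishes on its support, and
$\rho_\infty$ is a steady state. Our concern is how fast $\rho(t,\cdot)$
approaches it.

\section{Main result}

Throughout, $c$ and $C$ stand for positive constants determined by $d$, $V$ and
$\rho_0$.

As in \cite{ST21}, we work with solutions which are carried by their
characteristics.\footnote{This is automatic for weak solutions which are bounded
and compactly supported on finite time intervals. Their velocity is locally
log-Lipschitz, lies in $W^{1,p}_{\rm loc}$ for $p<\infty$, and has bounded
divergence; see \cite{DL89,BLL12}. The functionals below are locally Lipschitz
in $t$, and their derivatives are taken almost everywhere.}
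Thus $\rho(t,\cdot)$ is the push-forward of $\rho_0$ by the flow of $\bu$. With
a dot denoting the derivative along this flow,
\begin{equation}\label{char}
\dot\rho=-\rho\,\nabla\cdot\bu=\rho(\mu-\rho),\qquad
\ddt\int\varphi\rho\dx=\int\dot\varphi\,\rho\dx ,
\end{equation}
the latter for any bounded $\varphi$ which is uniformly Lipschitz along
characteristics.

\medskip\noindent
{\bf Rate of equilibration}.
Shu and Tadmor \cite[Theorem 2.3]{ST21} considered compactly supported data
which are bounded below by a positive constant on their support. Their theorem
states that
\begin{equation}\label{ST}
E(t)-E_\infty\le C_\gamma(1+t)^{-\gamma},\qquad
\|\rho(t,\cdot)-\rho_\infty\|_{L^1}\le C_\gamma(1+t)^{-\gamma/2}
\end{equation}
for $\gamma<\frac{d+2}{(d-2)(d+1)}$, which means every finite $\gamma$ when
$d=2$. We prove it in the following stronger form.

\begin{theorem}\label{thm}
Let $d\ge2$, and let $V\in C^3(\mathbb{R}^d)$ be radial and satisfy \eqref{aA}.
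Let $\rho$ solve \eqref{eq} with bounded, compactly supported data $\rho_0\ge0$
of mass $m_0>0$. Then there are $\lambda,C>0$ such that
\begin{equation}\label{main}
0\le E(t)-E_\infty\le Ce^{-\lambda t},\qquad
\|\rho(t,\cdot)-\rho_\infty\|_{L^1}\le Ce^{-\lambda t/2},\qquad t\ge0 .
\end{equation}
In particular, \eqref{ST} holds for every $\gamma>0$ in every dimension $d\ge2$.
\end{theorem}

Unbounded data of finite energy reduce to this case by a shift in time; see the
Appendix.

The proof in \cite{ST21} combines three quantities: the energy, the discrepancy
$\frac12\int(\rho-\mu)^2\rho\dx$, and a power of $(R(t)-R_\infty)_+$, where
$R(t)$ is the outer radius of the support. The motion of $R(t)$ depends on the
velocity at a single point, whereas the discrepancy gives only $L^2$ control.
The two are connected by interpolation in Lorentz spaces. The estimate is then
closed by the Hardy--Littlewood--Sobolev inequality, with a separate treatment of
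$d=2$, and the exponents lost along the way determine $\gamma$.

We keep the three-term form of the Lyapunov functional but do not use $R(t)$.
We attach to $\rho$ a density $\sigma$ with $0\le\sigma\le\mu$, which plays the
role of $\mu\chi_{\supp\rho}$, and follow
\[
G=\int\psi\,\frac{\sigma-\rho_\infty}{\mu}\dx,\qquad\text{where}\quad
\nabla\psi=\mu\bx,\quad \psi(R_\infty)=0 .
\]
The integrand is nonnegative, because $\psi$ and $\sigma-\rho_\infty$ change sign
across the same sphere. The weight $\psi$ is chosen so that
$\mathrm{d}G/\mathrm{d}t$ contains the virial $\int\bx\cdot\bu\,\rho\dx$, which
can be computed exactly. This removes the analysis at the edge of the support,
the interpolation and Hardy--Littlewood--Sobolev inequalities with their
exponents, and the distinction between $d=2$ and $d>2$. Nor do we use the
uniqueness theorem for steady states in \cite{ST21}. Under \eqref{aA}, uniqueness
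among bounded, compactly supported steady states follows from \eqref{main}.

\medskip\noindent
{\bf Related work}.
Besides the form of the Lyapunov functional, we take from \cite{ST21} the density
bound along characteristics, and STEP 2 below adapts their estimate of the
discrepancy. For quadratic $V$ and a patch, $G$ is a multiple of the integral of
$\big||\bx|^2-R_\infty^2\big|$ over the symmetric difference of the patch and the
ball. That quantity, and its control of the $L^1$ distance, come from the
stability theory of circular vortex patches \cite{WP85,Dri88,SV09}. The
symmetrization behind the virial identity is classical. So is the computation of
the energy of a radial density shell by shell, e.g., \cite{CCH19}; we use it as
an inequality for non-radial densities.

For quadratic $V$, exponential convergence is due to Bertozzi, Laurent and
L\'eger \cite{BLL12}, whose result takes this form in self-similar variables.
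Exponential rates are also known for the Coulomb flow on the torus towards a
uniformly positive target \cite{BV23,CCCF26}, and \cite{CCCF26} allows vacuum by
showing that holes fill exponentially fast. There the limit has no free boundary.
Chodron de Courcel and Rosenzweig obtained an exponential rate for radial data
supported within the support of a radial target; see the account in
\cite[Remark 7.3]{RSW26}. For general $V$ and non-radial data, we know of no
earlier proof of \eqref{ST} other than that of \cite{ST21}.

\begin{remark}
In general the decay is no faster than exponential. For $V=\frac12|\bx|^2$, the
translate $\rho_\infty(\bx-e^{-t}\bx_0)$ solves \eqref{eq}, and its energy is
$E_\infty+\frac12m_0|\bx_0|^2e^{-2t}$. We do not identify the best $\lambda$.
\end{remark}

\section{Equilibration by the virial identity}

We prepare one identity and two energy bounds, none of which involves time. They
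concern bounded densities supported in a ball $\BB_L$ with $L>R_\infty$; the
radius $L$ will be fixed in STEP 1. We use Newton's theorem
\cite[Theorem 9.7]{LL01}: the average of $N(\bx-\by)$ over the sphere $|\by|=s$
equals $N(\max\{|\bx|,s\})$.

Adding constants to $N$ and $V$ changes neither \eqref{eq} nor $E(t)-E_\infty$.
We choose these constants so that
\[
N(2L)=0,\qquad V(R_\infty)+m_0N(R_\infty)=0 .
\]
The first choice gives $N(\bx-\by)\ge0$ for $\bx,\by\in\BB_L$ and, in every
dimension $d\ge2$,
\begin{equation}\label{homog}
-rN'(r)=\frac{r^{2-d}}{\omega}=(d-2)N(r)+\kappa,\qquad
\kappa:=\frac{(2L)^{2-d}}{\omega}>0 .
\end{equation}
By Newton's theorem, the second choice says that $\Phi_\infty(R_\infty)=0$. Hence,
by \eqref{Phi}, $\Phi_\infty$ is nonnegative and vanishes on $\BB_{R_\infty}$.

We need two radial weights. Since $V'=-MN'$, we have $(V+MN)'=NM'$, and we set
\begin{equation}\label{weights}
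\Theta(r):=V(r)+M(r)N(r)=\int_{R_\infty}^rN\rd M,\qquad
\psi:=(d-2)\Theta+\kappa(M-m_0).
\end{equation}
By \eqref{homog}, $\psi'=\big((d-2)N+\kappa\big)M'=r\mu$. Moreover, the quotient
$\Theta/(M-m_0)$ is the $\mathrm{d}M$-average of the decreasing function $N$
between $r$ and $R_\infty$. It is largest at $r=0$, where it equals
$m_0^{-1}\int N\rho_\infty\dx<\infty$. Thus
\begin{equation}\label{wprop}
\nabla\psi=\mu\bx,\qquad\text{and}\qquad
0\le\frac{\Theta}{M-m_0}\le C\quad\text{for }r\le L,\ r\ne R_\infty .
\end{equation}
Finally, we write $H[\eta]:=E[\eta]-E_\infty$, whatever the mass of $\eta$.

\begin{lemma}[Virial identity]\label{lem:virial}
Let $\rho\ge0$ be bounded, supported in $\BB_L$ and of mass $m_0$, and let
$\bu=-\nabla N*\rho-\nabla V$. Then
\begin{equation}\label{virial}
\int\bx\cdot\bu\,\rho\dx=(d-2)H[\rho]-\int\psi(\rho-\rho_\infty)\dx .
\end{equation}
\end{lemma}

\begin{proof}
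By \eqref{M}, \eqref{homog} and \eqref{weights}, we have
$rV'=-rN'M=\psi-(d-2)V+\kappa m_0$. Symmetrizing in $\bx,\by$ and using
\eqref{homog} again,
\begin{align*}
\int\bx\cdot\bu\,\rho\dx
&=-\frac12\iint(\bx-\by)\cdot\nabla N(\bx-\by)\rho(\bx)\rho(\by)\dx\dy
  -\int rV'\rho\dx\\
&=(d-2)E[\rho]-\int\psi\rho\dx-\frac{\kappa}{2}m_0^2 .
\end{align*}
Subtract the same identity for $\rho_\infty$, whose left side is zero.
\end{proof}

\begin{lemma}[Energy bounds]\label{lem:energy}
Let $\rho,\sigma\ge0$ be bounded and supported in $\BB_L$, with arbitrary masses.
Then $H[\rho],H[\sigma]\ge0$, and
\begin{equation}\label{triangle}
\sqrt{H[\rho]}\le\sqrt{H[\sigma]}
+C\big(\|\rho-\sigma\|_{L^2}+\|\sqrt\rho-\sqrt\sigma\|_{L^2}\big),
\end{equation}
where $C$ depends only on $d,V,m_0,L$. If in addition $\sigma\le\mu$, then
\begin{equation}\label{shell}
H[\sigma]\le\int\Theta(\sigma-\rho_\infty)\dx .
\end{equation}
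\end{lemma}

\begin{proof}
Every bounded $g$ supported in $\BB_L$ satisfies
\begin{equation}\label{pos}
0\le\langle g,g\rangle\le\|N\|_{L^1(\BB_{2L})}\|g\|_{L^2}^2 .
\end{equation}
The upper bound follows from $2g(\bx)g(\by)\le g(\bx)^2+g(\by)^2$. For the lower
bound, let $\nu$ be the uniform measure of mass $\int g\dx$ on the sphere
$|\bx|=2L$. Since $N(2L)=0$, Newton's theorem gives $N*\nu=0$ on $\BB_{2L}$. Hence
\[
\langle g,g\rangle=\langle g-\nu,g-\nu\rangle
=\int|\nabla N*(g-\nu)|^2\dx\ge0 .
\]
The integration by parts leaves no term at infinity: $g-\nu$ has zero mass, so its
potential is $O(r^{1-d})$ and its field is $O(r^{-d})$.

By \eqref{pos} and $\Phi_\infty\ge0$, the quadratic form
$q(g,h):=\frac12\langle g,g\rangle+\int\Phi_\infty h^2\dx$ is nonnegative on pairs
of bounded functions supported in $\BB_L$. Expanding $E$ about $\rho_\infty$ and
using $\Phi_\infty\rho_\infty=0$, we find
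\[
H[\eta]=q(\eta-\rho_\infty,\sqrt\eta)\ge0,\qquad \eta\in\{\rho,\sigma\}.
\]
Now \eqref{triangle} is the triangle inequality for $\sqrt q$, followed by the
upper bound in \eqref{pos} and the boundedness of $\Phi_\infty$ on $\BB_L$.

To prove \eqref{shell}, count each interacting pair at its outer point. Since
$N(\bx-\by)\ge0$ and $\sigma\le\mu$,
\begin{align*}
E[\sigma]
&=\int\Big(V(\bx)+\int_{|\by|<|\bx|}N(\bx-\by)\sigma(\by)\dy\Big)\sigma(\bx)\dx\\
&\le\int\Big(V(\bx)+\int_{|\by|<|\bx|}N(\bx-\by)\mu(\by)\dy\Big)\sigma(\bx)\dx
=\int\Theta\sigma\dx ,
\end{align*}
where the last step is Newton's theorem. Equality holds for $\sigma=\rho_\infty$,
and \eqref{shell} follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We construct $\sigma$, derive two differential inequalities, and add them to
\eqref{dE}.

\smallskip
{\bf STEP 1} --- Uniform bounds and the comparison density.
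By \eqref{char}, $\rho\le\max\{A,\|\rho_0\|_{L^\infty}\}$ for all time. Splitting
the convolution at distance $s$ gives
\begin{equation}\label{field}
\|\nabla N*g\|_{L^\infty}\le s\|g\|_{L^\infty}
+\frac{\|g\|_{L^1}}{\omega s^{d-1}},\qquad s>0 .
\end{equation}
So $|\nabla N*\rho|\le C$, while $V'(r)\ge ar/d$ by \eqref{M}. Fix $L>R_\infty$ so
large that $\supp\rho_0\subset\BB_L$ and $\bx\cdot\bu<0$ for $|\bx|\ge L$. Then
$\supp\rho(t,\cdot)\subset\BB_L$ for all $t\ge0$.

Define $\tau$ along characteristics by
\begin{equation}\label{tau}
\dot\tau=1-\mu\tau,\qquad \tau(0,\cdot)=0 .
\end{equation}
Then $0\le\tau\le1/a$. Where $\rho>0$, the specific volume $1/\rho$ solves the
same linear equation by \eqref{char}, with larger initial value. Hence
$\tau\rho\le1$, and
\[
\sigma:=\mu\tau\rho\qquad\text{satisfies}\qquad
0\le\sigma\le\mu,\quad \supp\sigma\subset\BB_L .
\]

\smallskip
{\bf STEP 2} --- The distance from $\rho$ to $\sigma$. Set
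\[
w:=1-\mu\tau,\qquad F(t):=\int w^2\rho\dx .
\]
Then $\rho-\sigma=w\rho$, and
$|\sqrt\rho-\sqrt\sigma|=|1-\sqrt{\mu\tau}|\sqrt\rho\le|w|\sqrt\rho$. Since $\rho$
is bounded,
\begin{equation}\label{close}
\|\rho-\sigma\|_{L^2}+\|\sqrt\rho-\sqrt\sigma\|_{L^2}\le C\sqrt F .
\end{equation}
By \eqref{tau}, $\dot w=-\mu w-\tau\,\bu\cdot\nabla\mu$, and $\tau\nabla\mu$ is
bounded on $\BB_L$. Therefore
\begin{equation}\label{dF}
\ddt F=2\int w\dot w\,\rho\dx\le-2aF+C\sqrt{F\cD}\le-aF+C\cD .
\end{equation}

\smallskip
{\bf STEP 3} --- The distance from $\sigma$ to $\rho_\infty$. Set
\begin{gather*}
G(t):=\int\psi\,\frac{\sigma-\rho_\infty}{\mu}\dx
=\int\psi\tau\rho\dx-\int_{\BB_{R_\infty}}\psi\dx,\\
P(t):=\int\Theta(\sigma-\rho_\infty)\dx,\qquad
Q(t):=\int(M-m_0)(\sigma-\rho_\infty)\dx .
\end{gather*}
Because $0\le\sigma\le\mu$, the difference $\sigma-\rho_\infty$ is nonpositive in
$\BB_{R_\infty}$ and nonnegative outside it. On $\BB_L$ the same is true of
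$M-m_0$, $\Theta$ and $\psi$. All three integrands are thus nonnegative, and
\eqref{aA}, \eqref{weights}, \eqref{wprop} give
\begin{equation}\label{PQG}
0\le P\le CQ,\qquad cQ\le G\le CQ .
\end{equation}
Write $H(t)=E(t)-E_\infty$. Lemma \ref{lem:energy} and \eqref{close} give
$\sqrt H\le\sqrt P+C\sqrt F$, whence
\begin{equation}\label{HP}
0\le H\le P+C\big(\sqrt{QF}+F\big).
\end{equation}

We now differentiate $G$. Since $\dot\tau=w$ and $\nabla\psi=\mu\bx$, the
derivative of $\psi\tau$ along characteristics is $\psi w+(1-w)\,\bx\cdot\bu$.
Using $w\rho=\rho-\sigma$ and then Lemma \ref{lem:virial},
\begin{align*}
\ddt G
&=\int\psi(\rho-\sigma)\dx+\int\bx\cdot\bu\,\rho\dx
  -\int w\,\bx\cdot\bu\,\rho\dx\\
&=(d-2)H-\int\psi(\sigma-\rho_\infty)\dx-\int w\,\bx\cdot\bu\,\rho\dx\\
&=(d-2)(H-P)-\kappa Q-\int w\,\bx\cdot\bu\,\rho\dx .
\end{align*}
The last integral is at most $L\sqrt{F\cD}$ in absolute value. By \eqref{HP},
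\begin{equation}\label{dG}
\ddt G\le-\kappa Q+C\big(\sqrt{QF}+F+\sqrt{F\cD}\big)
\le-\frac\kappa2Q+C(F+\cD).
\end{equation}

\smallskip
{\bf STEP 4} --- Exponential decay.
Let $\widetilde E:=H+\epsilon F+\epsilon^2G$. For a fixed, sufficiently small
$\epsilon>0$, \eqref{dE}, \eqref{dF} and \eqref{dG} yield
\[
\ddt\widetilde E\le-(1-C\epsilon-C\epsilon^2)\cD-\epsilon(a-C\epsilon)F
-\frac{\kappa\epsilon^2}{2}Q\le-c(F+Q).
\]
By \eqref{PQG} and \eqref{HP}, $\widetilde E\le C(F+Q)$. Hence
$\ddt\widetilde E\le-\lambda\widetilde E$ for some $\lambda>0$. The three terms of
$\widetilde E$ are nonnegative and $Q\le CG$, so
\begin{equation}\label{decay}
H(t)+F(t)+Q(t)\le Ce^{-\lambda t}.
\end{equation}
This proves the energy bound in \eqref{main}.

For the $L^1$ bound, note that $|\sigma-\rho_\infty|\le\mu$, and that the integral
of $\mu$ over the shell $\{|M-m_0|<\theta\}$ is at most $2\theta$. Together with
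\eqref{close}, this gives for every $\theta>0$
\[
\|\rho-\rho_\infty\|_{L^1}\le\|\rho-\sigma\|_{L^1}+\|\sigma-\rho_\infty\|_{L^1}
\le C\sqrt F+2\theta+\frac Q\theta .
\]
Take $\theta=e^{-\lambda t/2}$ and apply \eqref{decay}.
\end{proof}

\section{Appendix}

\subsection{Unbounded initial data}
The statement of \cite[Theorem 2.3]{ST21} does not mention an upper bound on
$\rho_0$, and \eqref{main} does not need one either. Consider a solution carried
by its characteristics, with compactly supported $\rho_0\in L^1$ of finite energy
(which \eqref{ST} requires at $t=0$). Integrating the linear equation for
$1/\rho$ gives $\rho(t,\cdot)\le A/(1-e^{-At})$. By \eqref{field} with $s=t^{1/d}$,
\[
|\nabla N*\rho(t,\cdot)|\le Ct^{-1+1/d},\qquad 0<t\le1 .
\]
This bound is integrable in time and $-\nabla V$ points inward, so $\rho(1,\cdot)$
is bounded and compactly supported. Theorem \ref{thm} applies from $t=1$ on. For
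$t\le1$, use $E(t)\le E(0)$ and $\|\rho-\rho_\infty\|_{L^1}\le2m_0$.

\subsection{Wasserstein distance and radius of the support}
Two further consequences recorded in \cite{ST21} also hold with exponential
rates. First, leaving the common mass of $\rho$ and $\rho_\infty$ in place gives
\[
W_2^2(\rho(t,\cdot),\rho_\infty)\le2L^2\|\rho(t,\cdot)-\rho_\infty\|_{L^1}
\le Ce^{-\lambda t/2}.
\]
Second, \eqref{field} with $g=\rho-\rho_\infty$ and $s=e^{-\lambda t/(2d)}$ gives
$|\bu+\nabla\Phi_\infty|\le Ce^{-\lambda t/(2d)}$. By \eqref{Phi}, a
characteristic at radius $r>R_\infty$ then satisfies
\[
\dot r\le-\frac ad(r-R_\infty)+Ce^{-\lambda t/(2d)} ,
\]
and so $(R(t)-R_\infty)_+\le Ce^{-ct}$.

\end{document}
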